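\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cov}{\mathrm{cov}(\mathcal{M})}
\newcommand{\cf}{\mathrm{cf}}

\title{On covers of the line whose subcovers\\ form an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

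\begin{abstract}
Let $\ka$ be an uncountable cardinal, and suppose that $\ka$ many closed sets cover each real number $\ka$ times. Must they contain two disjoint subcovers? Elekes, M\'atrai and Soukup proved that they do if $\ka<\cov$ or $\ka\ge\cc$, and asked whether a counterexample is consistent for $\ka=\om_1$.

We show that it is consistent, with the continuum arbitrarily large, that there is a family of $\om_1$ compact subsets of $\R$ whose subcovers form a uniform ultrafilter. Thus, of any two complementary subfamilies, exactly one covers the line. We also obtain a consistent counterexample for every $\ka>\om_1$. For each uncountable $\ka$, the counterexample can consist of translates of one compact subset of $\R$, or of one convex body in $\R^n$, $n\ge3$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 03E35, 03E05. Secondary 03E17, 03E40, 52A20.}
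\footnotetext{Key Words: splitting infinite cover, closed set, ultrafilter, perfect tree forcing, non-linear iteration, diamond, convex body.}}

\section{Introduction}

Suppose that a family of sets covers each point of a space many times. When does it contain two disjoint subcovers?

For finite-fold covers this is a central question of combinatorial geometry; see \cite{PTT} and the survey \cite{DKP}. For infinite-fold covers it has been studied for intervals \cite{AHM}, for open sets \cite{T}, and systematically by M.~Elekes, T.~M\'atrai and L.~Soukup \cite{EMS}. They discovered that for closed covers of the line the answer is independent of ZFC. After adding Cohen reals to a suitable model of GCH, every uncountable-fold closed cover splits. Under $MA_\ka(\sigma\textrm{-centered})$, some $\ka$-fold closed cover has no two disjoint subcovers \cite[Theorems 6.5 and 6.1]{EMS}.

The latter example necessarily has more than $\ka$ members. For $\ka$-fold closed covers of the least possible size, namely $\ka$, the results of \cite{EMS} on uncountable $\ka$ are all positive. Such a cover splits into $\ka$ subcovers if $\ka\ge\cc$, and also if $\ka<\cov$ \cite[Theorem 3.1 and Proposition 6.9]{EMS}. Problem 8.4 of \cite{EMS} asks whether an $\om_1$-fold closed cover of size $\om_1$ can consistently fail to split. As far as we know, it has remained open.

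A counterexample has to meet two opposing demands. Every coloring of its $\om_1$ members must be defeated by some real, which calls for the kind of coding that Martin's Axiom provides. But every real must lie in uncountably many members, and this requires $\cov=\om_1$.

We answer the problem in a strong form. Our main result, Theorem \ref{main}, gives the consistency of the following statement, with the continuum as large as desired.
\begin{quote}
\emph{There are compact sets $H_\alpha\sub\R$ $(\alpha<\om_1)$ and a uniform ultrafilter $\UU$ on $\om_1$ such that $\bigcup_{\alpha\in Y}H_\alpha=\R$ if and only if $Y\in\UU$.}
\end{quote}
So any two subcovers not only meet, but their intersection is again a cover. No countable family of Borel sets can behave like this: its subcovers form a coanalytic set, whereas a non-principal ultrafilter on $\om$ lacks the Baire property.

Several ingredients of the proof are known. Our single step forcing is modelled on A.~Miller's forcing for destroying a partition into closed sets \cite{M}. The fusion technique is that of J.~Baumgartner and R.~Laver \cite{BL}, and iterations along partial orders were developed by M.~Groszek and T.~Jech \cite{GJ} and by V.~Kanovei \cite{Ka}. The use of a guessing principle to prepare fusions in advance goes back to R.~Jensen \cite{J}. Closest in spirit is the model of H.~Judah and S.~Shelah with a $Q$-set and $\mathfrak d=\om_1$ \cite{JS}. What we add is a way of deciding, at each step, which of two complementary subfamilies should stop being a cover. We consider all possible continuations of the iteration at once. Any two of them can be amalgamated, so the demands they make generate a filter, and we follow that filter.

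Section \ref{s:iter} develops the forcing technique, and Section \ref{s:main} contains the proof of the main theorem. In Section \ref{s:large} we treat all cardinals $\ka>\om_1$. A much simpler ccc construction gives an indecomposable cover there, but it needs an uncountable cardinal below $\ka$. In Section \ref{s:trans} we prove in ZFC that every indecomposable closed cover of the Cantor space can be realized by translates of a fixed compact set, which is convex in dimension at least three. Section \ref{s:open} lists some questions that we could not answer.

\section{Terminology}

A \emph{cover} of $X$ is an indexed family $\HH=\ang{H_i:i\in I}$ of sets whose union is $X$. Its \emph{size} is $|I|$, and it is \emph{simple} if its members are pairwise different. It is \emph{$\ka$-fold} if $|\{i:x\in H_i\}|\ge\ka$ for all $x\in X$. A set $Y\sub I$ \emph{covers} if $\bigcup_{i\in Y}H_i=X$, and $\HH$ is \emph{indecomposable} if no two disjoint subsets of $I$ cover.

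We write $\cc$ for the cardinality of the continuum and $\cov$ for the least number of meager sets that cover $\R$. An ultrafilter on $\om_1$ is \emph{uniform} if all its members are uncountable. For forcing, $\diamondsuit$ and $MA_\ka$ we refer to \cite{Ku}. Closed sets are reinterpreted in generic extensions through their codes.

Let $T\sub2^{<\om}$ be a perfect tree. Its set of branches is $[T]$, and its \emph{stem} is its shortest splitting node. For $v\in T$, let $T_v$ consist of the nodes of $T$ comparable with $v$. For $s\in2^{<\om}$ define a node $T\ang{s}$ and a subtree $T*s$ by
\[
T\ang{\es}=\es,\qquad T\ang{s^\frown i}=\mathrm{stem}(T_{T\ang{s}})^\frown i,\qquad T*s=T_{T\ang{s}}.
\]
For each $n$, the sets $[T*s]$ $(s\in2^n)$ partition $[T]$.

\begin{dfn}
Let $f\colon\om\to\om$. A closed set $F\sub2^\om$ is \emph{$f$-thin} if $|\{z\rs f(k):z\in F\}|\le k$ for infinitely many $k$. A perfect tree $T$ is \emph{$f$-thick} if, for all large $k$, each node $T\ang{s}$ $(s\in2^k)$ has length at most $f(k)$.
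\end{dfn}

Both properties are absolute. We say that $F$ is nowhere dense in a set $Z$ if $F\cap Z$ is nowhere dense relative to $Z$.

\begin{lem}\label{thin}
If $F$ is $f$-thin and $T$ is $f$-thick, then $F$ is nowhere dense in $[T]$.
\end{lem}
\begin{proof}
Otherwise $[T*s]\sub F$ for some $s$. Then for all large $k$ the points of $F$ have at least $2^{k-|s|}$ different initial segments of length $f(k)$.
\end{proof}

\section{Iterations of tree forcings}\label{s:iter}

The goal of this section is Proposition \ref{fusion}. It confines finitely many names for reals to a very thin closed set, while keeping the other generic reals away from that set.

\subsection{Iterating along a partial order}

A \emph{tree forcing} is a set of perfect trees, ordered by inclusion, which contains $2^{<\om}$ and is closed under finite unions and under the maps $T\mapsto T_v$.

Let $(J,\prec)$ be a well-founded strict partial order, and put $J_\xi=\{\eta:\eta\prec\xi\}$. A set $M\sub J$ is \emph{initial} if $J_\xi\sub M$ for every $\xi\in M$.

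\begin{dfn}
An \emph{iteration along $J$} is given by names $\dot Q_\xi$ $(\xi\in J)$, where $\dot Q_\xi$ is a $P_{J_\xi}$-name for a tree forcing. Here, for initial $M$, the forcing $P_M$ consists of the functions $p$ with countable domain contained in $M$ such that each $p(\xi)$ is a $P_{J_\xi}$-name for a member of $\dot Q_\xi$. Outside the domain of $p$ we read $p(\xi)$ as $2^{<\om}$. We put $q\le p$ if $q\rs J_\xi\Vdash q(\xi)\sub p(\xi)$ for all $\xi$. We write $P$ for $P_J$.
\end{dfn}

Names are taken from fixed sets of representatives, and we often do not distinguish a name from its value. If our description of a name $p(\xi)$ fails to give a member of $\dot Q_\xi$ in some extension, its value there is understood to be $2^{<\om}$.

If $M$ is initial, $r\in P_M$ and $r\le p\rs M$, then $r\cup p\rs(J\sm M)$ extends both $r$ and $p$. Hence $P_M$ is a complete suborder of $P$, and a generic filter $G$ on $P$ gives a generic filter $G_M=G\cap P_M$. Also, if $p$ forces an absolute statement about $P_M$-names, then so does $p\rs M$. The set $\bigcap_{p\in G}[p(\xi)]$ has exactly one point. We denote it by $x_\xi$; it has a $P_{J_\xi\cup\{\xi\}}$-name.

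\begin{lem}\label{basic}
\begin{enumerate}[(1)]
\item $p\in G$ if and only if $x_\xi\in[p(\xi)]$ for every $\xi$. Moreover, $r\le p$ if and only if $r\Vdash p\in G$.
\item If $M$ is initial and $\xi\notin M$, then $x_\xi\notin V[G_M]$. In particular, the reals $x_\xi$ are pairwise different.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $r\not\le p$, then for some $\xi$ and $v$ an extension of $r\rs J_\xi$ forces $v\in r(\xi)\sm p(\xi)$. Replacing $r(\xi)$ by $r(\xi)_v$, we obtain an extension of $r$ that forces $x_\xi\notin[p(\xi)]$. Both claims follow.

(2) The set $M'=\{\eta:\xi\not\preceq\eta\}$ is initial and contains $M\cup J_\xi$. Given $p$ and a $P_M$-name $\dot y$ for a point of $2^\om$, extend $p\rs M'$ in $P_{M'}$ to decide the stem $w$ of $p(\xi)$, and then to decide $\dot y\rs(|w|+1)$. Restricting $p(\xi)$ to a suitable successor of $w$ forces $x_\xi\ne\dot y$.
\end{proof}

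\subsection{Fusion}

Let $I\sub J$ be finite, $n<\om$ and $\sigma\in(2^n)^I$. The condition $p*\sigma$ is obtained from $p$ by replacing $p(\xi)$ with $p(\xi)*\sigma(\xi)$ for $\xi\in I$. By Lemma \ref{basic}, if $p\in G$ then exactly one of these \emph{pieces} of $p$ is in $G$. We write $q\le_{I,n}p$ if $q\le p$ and
\[
q\rs J_\xi\Vdash q(\xi)\ang{s}=p(\xi)\ang{s}\qquad(\xi\in I,\ s\in2^n).
\]
This relation is transitive, and it implies $q*\sigma\le p*\sigma$ for all $\sigma$. In the next two lemmas $I$ and $n$ are fixed, and $\sigma,\tau\in(2^n)^I$.

\begin{lem}\label{amalg}
If $r\le p*\sigma$, then there is $q\le_{I,n}p$ such that
\begin{enumerate}[(1)]
\item $q*\sigma\le r$ and $r\le q*\sigma$;
\item if $\xi\in I$ and $\tau$ differs from $\sigma$ at some point of $J_\xi\cup\{\xi\}$, then $(q*\tau)\rs J_\xi$ forces $(q*\tau)(\xi)=(p*\tau)(\xi)$.
\end{enumerate}
\end{lem}
\begin{proof}
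We describe $q(\xi)$ in $V[G_{J_\xi}]$. If $r\rs J_\xi\notin G_{J_\xi}$, let $q(\xi)=p(\xi)$. Otherwise let $q(\xi)=r(\xi)$ for $\xi\notin I$, and for $\xi\in I$ let
\[
q(\xi)=r(\xi)\cup\bigcup\{p(\xi)*s:s\in2^n,\ s\ne\sigma(\xi)\}.
\]
Then $q\le_{I,n}p$. Since $r\rs J_\xi$ forces $(q*\sigma)(\xi)=r(\xi)$ for every $\xi$, we get (1) by induction along $\prec$.

For (2), suppose $(q*\tau)\rs J_\xi\in G_{J_\xi}$. If $\tau$ and $\sigma$ differ on $J_\xi$, then $r\rs J_\xi\notin G_{J_\xi}$, so $q(\xi)=p(\xi)$. If they differ at $\xi$, then the subtree $p(\xi)*\tau(\xi)$ is left unchanged in either case.
\end{proof}

\begin{lem}\label{sep}
Suppose that $\xi\in I$ and $p\Vdash\dot y\in2^\om\sm\{x_\xi\}$. For any $\sigma$ and $\tau$ there are $q\le_{I,n}p$ and incomparable $u,v\in2^{<\om}$ such that $q*\sigma\Vdash u\sub\dot y$ and $q*\tau\Vdash v\sub x_\xi$.
\end{lem}
\begin{proof}
Suppose first that $\sigma$ and $\tau$ agree on $M=J_\xi\cup\{\xi\}$. Some $r\le p*\sigma$ forces $u\sub\dot y$ and $v\sub x_\xi$ with $u,v$ incomparable. Apply Lemma \ref{amalg} to $r$. The resulting $q$ works, because $(q*\tau)\rs M=(q*\sigma)\rs M$.

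Otherwise we apply Lemma \ref{amalg} three times. By extending $p*\tau$ on $J_\xi$ only, find $p'\le_{I,n}p$ and $w$ such that $(p'*\tau)\rs J_\xi$ forces that $w$ is the stem of $(p'*\tau)(\xi)$. Next find $p''\le_{I,n}p'$ such that $p''*\sigma$ decides $\dot y\rs(|w|+1)$, say with value $u$. By Lemma \ref{amalg}(2), $(p''*\tau)\rs J_\xi$ still forces that $w$ is the stem of $(p''*\tau)(\xi)$. Choose $v\in\{w^\frown0,w^\frown1\}\sm\{u\}$, restrict $(p''*\tau)(\xi)$ to $v$, and apply the lemma once more.
\end{proof}

\begin{dfn}
A \emph{task} is a quadruple $t=(P,p,a,Z)$, where $P$ is an iteration along some $J$, $p\in P$, $a\sub J$ is finite, and $Z$ is a finite set of $P$-names for points of $2^\om$ such that
\[
p\Vdash\dot y\ne x_\xi\qquad(\dot y\in Z,\ \xi\in J\sm a).
\]
A \emph{model for $t$} is a countable elementary submodel $N$ of $H(\chi)$ with $t\in N$, where $\chi$ is regular and $\mathcal P(P)\in H(\chi)$.
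\end{dfn}

\begin{dfn}
Let $N$ be a model for $t$. A \emph{fusion for $t$ over $N$} is a sequence $\ang{(p_n,I_n,w_n,\ell_n,U_n):n<\om}$ of members of $N$ with the following properties. The sets $I_n$ are finite and increase to $J\cap N$. We have $p_0=p$, $p_{n+1}\le_{I_n,n}p_n$, $\ell_n<\om$ and $U_n\sub2^{\ell_n}$. Furthermore, with $\Sigma_n=(2^n)^{I_n}$:
\begin{enumerate}[(f1)]
\item for each dense open $D\sub P$ in $N$ there are infinitely many $n$ such that $p_{n+1}*\sigma\in D$ for all $\sigma\in\Sigma_n$;
\item $w_n\colon\Sigma_n\times I_n\to2^{<\om}$, and $p_{n+1}*\sigma\Vdash p_n(\xi)\ang{\sigma(\xi)}=w_n(\sigma,\xi)$;
\item $p_{n+1}$ forces $\dot y\rs\ell_n\in U_n$ for $\dot y\in Z$, and $x_\xi\rs\ell_n\notin U_n$ for $\xi\in I_n\sm a$.
\end{enumerate}
The \emph{range} of the fusion is the closed set $\{z\in2^\om:z\rs\ell_n\in U_n\text{ for all }n\}$. Its \emph{rate} is the function whose value at $n$ is the maximum of $n$ and the lengths of the values of $w_n$.
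\end{dfn}

We do not claim that the conditions of a fusion have a lower bound in $P$.

\begin{prop}\label{fusion}
Let $N$ be a model for a task $t$, and let $\Phi\sub\om^\om$ be countable and nonempty. There is a fusion for $t$ over $N$ whose range is $g$-thin for every $g\in\Phi$.
\end{prop}
\begin{proof}
Fix the sets $I_n$. List the dense open sets in $N$ as $\ang{D_n:n<\om}$ and $\Phi$ as $\ang{g_n:n<\om}$, with every entry repeated infinitely often. Put $k_n=n+|Z|\cdot|\Sigma_n|$.

We obtain $p_{n+1}$ from $p_n$ by a finite $\le_{I_n,n}$-decreasing chain in $N$. First use Lemma \ref{amalg} for each $\sigma\in\Sigma_n$ to put the piece indexed by $\sigma$ into $D_n$ and to make it decide the nodes in (f2). Next apply Lemma \ref{sep} for all $\dot y\in Z$, $\xi\in I_n\sm a$ and $\sigma,\tau\in\Sigma_n$. Let $\ell_n$ exceed $g_n(k_n)$ and the lengths of all the strings $u,v$ obtained. Finally make each piece decide $\dot y\rs\ell_n$ for each $\dot y\in Z$, and let $U_n$ be the set of decided values.

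For $\xi\in I_n\sm a$ and $u\in U_n$, every piece of $p_{n+1}$ forces $u\not\sub x_\xi$, by the use of Lemma \ref{sep}. So (f3) holds. Since $|U_n|\le k_n$, $\ell_n\ge g_n(k_n)$ and $k_n\to\infty$, the range is as thin as required.
\end{proof}

\section{Covers of size $\om_1$}\label{s:main}

We can now state the main result.

\begin{thm}\label{main}
Assume $\diamondsuit$, and let $\theta$ be an infinite cardinal with $\theta^{\om_1}=\theta$. There is a cardinal preserving generic extension in which $\cc=2^{\om_1}=\theta$ and the following holds. Each of the spaces $2^\om$ and $\R$ has a simple $\om_1$-fold cover $\ang{H_\alpha:\alpha<\om_1}$ by compact sets such that the subsets of $\om_1$ which cover form a uniform ultrafilter. In particular, this cover is indecomposable.
\end{thm}

We first define the cover of $2^\om$ in the ground model. Then we study the iterations that add reals avoiding prescribed parts of it, and finally we choose one such iteration. Throughout the section we assume $\diamondsuit$, and hence CH.

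\subsection{The closed sets}

Fix relations $R_\delta\sub\delta\times\delta$ such that for every $R\sub\om_1\times\om_1$ the set $\{\delta:R\cap(\delta\times\delta)=R_\delta\}$ is stationary. We define closed sets $F_\delta\sub2^\om$ and functions $f_\delta\in\om^\om$ by recursion on $\delta<\om_1$.

Suppose that $\delta>0$ and $(\delta,R_\delta,0)$ is isomorphic to $(N,\in,t)$ for some task $t$ and some model $N$ for $t$. By Proposition \ref{fusion}, choose a fusion for $t$ over $N$ whose range is $f_\beta$-thin for all $\beta<\delta$. Let $F_\delta$ be its range and $f_\delta$ its rate. In every other case let $F_\delta=\es$ and let $f_\delta$ be the identity. Thus
\begin{equation}\label{later}
F_\alpha\text{ is $f_\delta$-thin whenever }\delta<\alpha<\om_1.
\end{equation}
The full tree is $f_0$-thick, so every $F_\alpha$ is nowhere dense in $2^\om$. In any generic extension, for $Y\sub\om_1^V$ let
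\[
Q(Y)=\{T: T\text{ is a perfect tree and $F_\alpha$ is nowhere dense in $[T]$ for all }\alpha\notin Y\}.
\]
This is a tree forcing. We also put $A(x)=\{\alpha:x\in F_\alpha\}$ for $x\in2^\om$.

\subsection{Admissible iterations}

An iteration is \emph{admissible} if each $\dot Q_\xi$ is $Q(\dot Y_\xi)$ for some $P_{J_\xi}$-name $\dot Y_\xi$. A task is admissible if its iteration is. In an admissible iteration the sets
\[
D_{\xi,\alpha}=\{r\in P: r\rs J_\xi\Vdash\text{``}\alpha\in\dot Y_\xi\text{ or }[r(\xi)]\cap F_\alpha=\es\text{''}\}
\]
are dense and open. Therefore
\begin{equation}\label{inside}
A(x_\xi)\sub Y_\xi .
\end{equation}

The next definition isolates what we need from a fusion. It will be important that these properties survive the deletion of coordinates.

\begin{dfn}
Let $t=(P,p,a,Z)$ be an admissible task, let $M\sub J$ be initial and let $\delta<\om_1$. A decreasing sequence $\ang{p_n:n<\om}$ of conditions below $p$ is a \emph{$\delta$-solution of $t$ outside $M$} if
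\begin{enumerate}[(s1)]
\item for each $\xi\in J\sm M$, the following is forced by $P_{J_\xi}$: if $p_n\rs J_\xi\in G_{J_\xi}$ for all $n$, then $\bigcap_np_n(\xi)$ belongs to $Q(Y_\xi\cup\{\delta\})$, and even to $Q(Y_\xi)$ when $\xi\notin a$;
\item for every clopen $W\supseteq F_\delta$ and every $\dot y\in Z$, some $p_n$ forces $\dot y\in W$.
\end{enumerate}
The \emph{limit} of the sequence is the condition $q$, defined on the union of the domains of the $p_n$, with $q(\xi)=\bigcap_np_n(\xi)$. By our convention, $q(\xi)$ is the full tree if this intersection is not in $Q(Y_\xi)$.
\end{dfn}

\begin{lem}\label{guess}
Let $t$ be an admissible task, let $\gamma<\om_1$, and let $b$ be any set. There are $\delta>\gamma$, a model $N$ for $t$ with $b\in N$, and a fusion for $t$ over $N$ whose conditions form a $\delta$-solution of $t$ outside $\es$.
\end{lem}
\begin{proof}
For a large $\chi$, take an elementary submodel $N^*$ of $H(\chi)$ of size $\om_1$ that contains $t$, $b$, $\ang{F_\alpha:\alpha<\om_1}$ and all countable ordinals. Fix a bijection $\pi\colon\om_1\to N^*$ with $\pi(0)=t$, and let $R$ be the pullback of $\in$. For club many $\delta$, the set $N=\pi[\delta]$ is elementary in $N^*$ and $N\cap\om_1=\delta$. Choose such a $\delta>\gamma$ with $R\cap(\delta\times\delta)=R_\delta$.

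Then $(N,\in,t)$ is isomorphic to the structure used in defining $F_\delta$. The isomorphism fixes hereditarily finite sets, and by elementarity it maps a fusion to a fusion with the same range and rate. So there is a fusion for $t$ over $N$ with range $F_\delta$ and rate $f_\delta$. It satisfies (s2) by (f3) and compactness.

We turn to (s1). If $\xi\notin N$, then every $p_n(\xi)$ is the full tree, since the domain of $p_n$ is contained in $N$. Let $\xi\in N$, and suppose that $G_{J_\xi}$ contains every $p_n\rs J_\xi$. Write $T_n$ for the value of $p_n(\xi)$, and let $T=\bigcap_nT_n$. Consider only those $n$ for which $\xi\in I_n$. The trees decrease and $T_{n+1}\ang{s}=T_n\ang{s}$ for $s\in2^n$. Hence $T$ is perfect and $T\ang{s}=T_n\ang{s}$ for $s\in2^n$. Note also that
\begin{equation}\label{piece}
\text{for each $s\in2^n$ there is $\sigma\in\Sigma_n$ with $\sigma(\xi)=s$ and }(p_{n+1}*\sigma)\rs J_\xi\in G_{J_\xi}.
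\end{equation}
Let $\alpha\notin Y_\xi$. There are three cases to check.

\emph{Case I: $\alpha<\delta$.} Then $D_{\xi,\alpha}\in N$. By (f1) and (\ref{piece}), for some $n$ all the sets $[T_{n+1}*s]$ $(s\in2^n)$ miss $F_\alpha$. Hence $[T]\cap F_\alpha=\es$.

\emph{Case II: $\alpha>\delta$.} By (f2) and (\ref{piece}), $T$ is $f_\delta$-thick. By (\ref{later}) and Lemma \ref{thin}, $F_\alpha$ is nowhere dense in $[T]$.

\emph{Case III: $\alpha=\delta$ and $\xi\notin a$.} The condition $p_{n+1}\rs J_\xi$ forces $p_{n+1}(\xi)\cap U_n=\es$, since otherwise some extension of $p_{n+1}$ would force $x_\xi\rs\ell_n\in U_n$, against (f3). Hence $[T]\cap F_\delta=\es$.
\end{proof}

\begin{lem}\label{card}
Let $P$ be an admissible iteration along $J$. Then $P$ preserves $\om_1$ and has a dense subset of size at most $(|J|+2)^\om$. If $|J_\xi|\le\om_1$ for all $\xi$, then $P$ has the $\om_2$-cc.
\end{lem}
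\begin{proof}
Given $p$, apply Lemma \ref{guess} to the task $(P,p,\es,\es)$, and let $q$ be the limit of the fusion. By (s1), Lemma \ref{basic} and induction along $\prec$, we have $q\in G$ if and only if every $p_n$ is in $G$. In particular, $q\le p$. If $b$ is a name for a function from $\om$ to $\om_1^V$, then by (f1), $q$ forces that all its values lie in the countable set $N$. So $\om_1$ is preserved.

We claim that $q\in G$ if and only if
\begin{equation}\label{table}
\text{for each $n$ there is $\sigma\in\Sigma_n$ such that $w_n(\sigma,\xi)\sub x_\xi$ for all $\xi\in I_n$.}
\end{equation}
Necessity follows from (f2). Conversely, assume (\ref{table}). We prove by induction along $\prec$ that $x_\xi\in[p_n(\xi)]$ for all $n$. This is trivial if $\xi\notin N$. Let $\xi\in I_n$ and take $\sigma$ as in (\ref{table}). By the inductive hypothesis, $p_{n+1}\rs J_\xi\in G$.

A second induction shows that $x_\eta\in[(p_{n+1}*\sigma)(\eta)]$ for all $\eta\prec\xi$. Indeed, if $\eta\in I_n$ and this holds below $\eta$, then (f2) gives
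\[
p_{n+1}(\eta)\ang{\sigma(\eta)}=w_n(\sigma,\eta)\sub x_\eta .
\]
Thus $(p_{n+1}*\sigma)\rs J_\xi\in G$, and (f2) gives $w_n(\sigma,\xi)\in p_n(\xi)$. This node has length at least $n$, so $x_\xi\rs n\in p_n(\xi)$. This holds for all large $n$ and the trees decrease, so the claim follows.

By the claim, $q$ is determined up to equivalence by $\ang{(I_n,w_n):n<\om}$. There are at most $(|J|+2)^\om$ such sequences, which gives the dense set.

Finally, let $|J_\xi|\le\om_1$ for all $\xi$, and take $\om_2$ conditions. By CH we may assume that their domains form a $\Delta$-system. Its root lies in an initial set $M$ of size at most $\om_1$, and $P_M$ has a dense subset of size at most $\om_1$. So for two of the conditions, $p$ and $p'$, some $r\in P_M$ extends both $p\rs M$ and $p'\rs M$. Then $r\cup p\rs(J\sm M)\cup p'\rs(J\sm M)$ extends $p$ and $p'$.
\end{proof}

\subsection{The model}

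We define an admissible iteration along a partial order $\prec$ on $\theta$. At step $\lambda<\theta$ we choose the set $J_\lambda$ of predecessors of $\lambda$, which will be an initial subset of $\lambda$ of size at most $\om_1$, and a $P_{J_\lambda}$-name $\dot Y_\lambda$. In particular, every ordinal $\lambda\le\theta$ will be an initial set.

Suppose that $P_\lambda$ has been defined. A \emph{$\lambda$-task} is an admissible task whose index set $J$ has $\lambda$ as an initial subset, and whose order and names $\dot Y_\xi$ agree with ours on $\lambda$. Its iteration is arbitrary outside $\lambda$, and need not agree with the one that we shall go on to build. In order to have only a set of such tasks, we require $J\sub\theta^+$ and $|J|\le\theta$.

Work in $V[G_\lambda]$. For a $\lambda$-task $t=(P,p,a,Z)\in V$ with $p\rs\lambda\in G_\lambda$, let $S_\lambda(t)$ be the set of those $\delta<\om_1$ for which $V$ contains a $\delta$-solution $\ang{p_n:n<\om}$ of $t$ outside $\lambda$ with
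\[
p_n\rs\lambda\in G_\lambda\qquad(n<\om).
\]
Let $\sS_\lambda$ be the family of all these sets $S_\lambda(t)$.

\begin{lem}\label{directed}
The intersection of any two members of $\sS_\lambda$ contains a member of $\sS_\lambda$.
\end{lem}
\begin{proof}
For $i<2$ let $t^i=(P^i,p^i,a^i,Z^i)$ be a $\lambda$-task along $J^i$ with $p^i\rs\lambda\in G_\lambda$. Renaming indices outside $\lambda$, we may assume $J^0\cap J^1=\lambda$. Order $J=J^0\cup J^1$ by the union of the two orders, and keep all the names $\dot Y_\xi$. This gives an admissible iteration $P$ in which $J^i$ is initial and $P_{J^i}=P^i$. Choose $r\in G_\lambda$ below $p^0\rs\lambda$ and $p^1\rs\lambda$, and set
\[
p=r\cup p^0\rs(J^0\sm\lambda)\cup p^1\rs(J^1\sm\lambda),\qquad t=(P,\,p,\,a^0\cup a^1,\,Z^0\cup Z^1).
\]
If $\dot y\in Z^i$ and $\xi\notin J^i$, then $\dot y\ne x_\xi$ is forced by Lemma \ref{basic}(2). So $t$ is a $\lambda$-task.

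Let $\ang{p_n:n<\om}$ be a $\delta$-solution of $t$ outside $\lambda$. Then $\ang{p_n\rs J^i:n<\om}$ is a $\delta$-solution of $t^i$ outside $\lambda$. Indeed, (s1) holds because $a^{1-i}$ does not meet $J^i\sm\lambda$, and (s2) holds because the members of $Z^i$ are $P_{J^i}$-names. Hence $S_\lambda(t)\sub S_\lambda(t^0)\cap S_\lambda(t^1)$.
\end{proof}

We now describe step $\lambda$. A bookkeeping function hands us a $P_\lambda$-name for a set $X_\lambda\sub\om_1$. In $V[G_\lambda]$ let
\[
Y_\lambda=\begin{cases}X_\lambda&\text{if $X_\lambda\cap S$ is uncountable for every $S\in\sS_\lambda$,}\\ \om_1\sm X_\lambda&\text{otherwise.}\end{cases}
\]
By the $\om_2$-cc, $Y_\lambda$ has a nice name $\dot Y_\lambda$ involving at most $\om_1$ conditions. Let $J_\lambda\sub\lambda$ be an initial set of size at most $\om_1$ that contains their domains.

By Lemma \ref{card} and $\theta^{\om_1}=\theta$, each $P_\lambda$ $(\lambda\le\theta)$ has, up to equivalence, at most $\theta$ names for subsets of $\om_1$. Since $\cf(\theta)>\om_1$, each subset of $\om_1$ in $V[G_\theta]$ lies in some $V[G_\lambda]$ with $\lambda<\theta$. So the usual bookkeeping ensures that each of them occurs as some $X_\lambda$.

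\begin{lem}\label{unb}
For every $\lambda\le\theta$, $P_\lambda$ forces that all members of $\sS_\lambda$ are uncountable.
\end{lem}
\begin{proof}
We use induction on $\lambda$. For $\eta<\lambda$, the inductive hypothesis, Lemma \ref{directed} and the choice of $Y_\eta$ show that $P_\eta$ forces
\begin{equation}\label{positive}
Y_\eta\cap S\text{ is uncountable for every }S\in\sS_\eta.
\end{equation}
Let $t=(P,p,a,Z)$ be a $\lambda$-task, let $r\in P_\lambda$ extend $p\rs\lambda$, and let $\gamma<\om_1$. We find $\delta>\gamma$ and an extension of $r$ that forces $\delta\in S_\lambda(t)$. Let $t'$ be obtained from $t$ by replacing $p$ with $r\cup p\rs(J\sm\lambda)$.

If $a\cap\lambda=\es$, put $\eta=0$ and $r'=\es$. Lemma \ref{guess} gives $\delta>\gamma$ and a $\delta$-solution $\ang{p_n:n<\om}$ of $t'$ outside $\eta$.

If $a\cap\lambda\ne\es$, put $\eta=\max(a\cap\lambda)$. Then $t'$ is also an $\eta$-task. By (\ref{positive}) there are $\delta>\gamma$, a $\delta$-solution $\ang{p_n:n<\om}$ of $t'$ outside $\eta$, and $r'\in P_\eta$ below $r\rs\eta$, such that $r'$ forces $\delta\in\dot Y_\eta$ and $p_n\rs\eta\in G_\eta$ for all $n$.

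In both cases let $q$ be the limit of the solution, and put $r''=r'\cup q\rs[\eta,\lambda)$. Suppose $r''\in G_\lambda$. We show by induction on $\xi<\lambda$ that $x_\xi\in[p_n(\xi)]$ for all $n$. For $\xi<\eta$ this is forced by $r'$. Let $\xi\ge\eta$. By the inductive hypothesis and Lemma \ref{basic}, every $p_n\rs J_\xi$ is in $G_{J_\xi}$. Either $\xi\notin a$, or $\xi=\eta$ and $\delta\in Y_\xi$. In each case (s1) gives $\bigcap_np_n(\xi)\in Q(Y_\xi)$. So this tree is $q(\xi)$, and $x_\xi$ is one of its branches.

Thus $r''$ forces $p_n\rs\lambda\in G_\lambda$ for all $n$. In particular, $r''\le r$. Since the $p_n$ also form a $\delta$-solution of $t$ outside $\lambda$, the condition $r''$ forces $\delta\in S_\lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be generic for $P_\theta$. By Lemma \ref{card}, cardinals are preserved. Counting names gives $2^{\om_1}\le\theta$, and the reals $x_\xi$ give $\cc\ge\theta$. From now on we work in $V[G]$.

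Let $y_1,\dots,y_m\in2^\om$. We claim that $\bigcap_jA(y_j)$ is uncountable. Let $Z$ consist of names for these reals, and let $a$ be the finite set of those $\xi$ for which $x_\xi$ is one of them. For some $p\in G$, the quadruple $t=(P_\theta,p,a,Z)$ is a $\theta$-task. If $\delta\in S_\theta(t)$, then by (s2) each $y_j$ lies in every clopen set containing $F_\delta$, and hence in $F_\delta$. The claim follows from Lemma \ref{unb}.

Consequently some uniform ultrafilter $\UU$ on $\om_1$ contains all the sets $A(x)$. In particular, $\ang{F_\alpha:\alpha<\om_1}$ is an $\om_1$-fold cover of $2^\om$. If $Y\in\UU$, then $Y$ meets every $A(x)$, so $Y$ covers. Suppose $Y\notin\UU$, and take $\lambda$ with $Y=X_\lambda$. By (\ref{inside}) we have $Y_\lambda\in\UU$, so $Y_\lambda=\om_1\sm Y$. By (\ref{inside}) again, no $F_\alpha$ with $\alpha\in Y$ contains $x_\lambda$. Thus $Y$ covers if and only if $Y\in\UU$.

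To pass to $\R$, identify $2^\om$ with a Cantor set $C\sub\R$, and write $\R\sm C$ as an increasing union of compact sets $L_k$ $(k<\om)$. Since $\om_1$ is not measurable, there is $h\colon\om_1\to\om$ with $\{\alpha:h(\alpha)\ge k\}\in\UU$ for every $k$. Put $H_\alpha=F_\alpha\cup L_{h(\alpha)}$. Then $\{\alpha:x\in H_\alpha\}\in\UU$ for every $x\in\R$. So the members of $\UU$ cover $\R$, while the other sets do not even cover $C$.

Finally, in either space, keep only the first occurrence of each member of the cover. The set of remaining indices covers, so it belongs to $\UU$. Restricting $\UU$ to this set and reindexing gives a simple cover with the same properties.
\end{proof}

\section{Covers of larger size}\label{s:large}

Above $\om_1$ we can use an iteration that is shorter than the cover. Then a large part of every coloring appears at an intermediate stage.

\begin{thm}\label{large}
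For every cardinal $\ka\ge\om_2$ there is a ccc extension in which $\ka<\cc$ and $2^\om$ has an indecomposable $\ka$-fold closed cover of size $\ka$.
\end{thm}

We use two classical facts; see \cite{MS} and \cite{Ku}. For every infinite $\nu$, some ccc poset forces $MA_\nu$. Under $MA_\nu$, if $E\sub2^\om$ and $|E|\le\nu$, then every subset of $E$ is the trace on $E$ of an $F_\sigma$ set. Adding $F_\sigma$ sets along a short iteration is familiar from the study of partitions of the line; see \cite{B}.

Identify $2^\om$ with $\mathcal P(\om)$, and suppose that $a_\alpha$ $(\alpha<\ka)$ are almost disjoint infinite subsets of $\om$. For $s\in2^{<\om}$ and finite $b\sub\ka$, we call
\[
E(s,b)=\{x\in2^\om: x\rs|s|=s\text{ and }x\cap a_\alpha\sub|s|\text{ for all }\alpha\in b\}
\]
a \emph{cell}. Cells are nonempty and closed, and each nonempty relatively open subset of a cell contains a cell. The following lemma adds the avoidance of closed sets to \cite[Lemma 6.4]{EMS}, which is a variant of Solovay's almost disjoint coding.

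\begin{lem}\label{code}
Assume $MA_\ka$. Let $E(s_0,b_0)$ be a cell, let $B\sub\ka\sm b_0$, and let $C_\alpha\sub a_\alpha$ be infinite for $\alpha\in B$. Let $\mathcal W$ consist of at most $\ka$ closed sets, each nowhere dense in every cell. Then there is $x\in E(s_0,b_0)\sm\bigcup\mathcal W$ such that $x\cap a_\alpha$ has a maximum which lies in $C_\alpha$ if $\alpha\in B$, and $x\cap a_\alpha$ is infinite if $\alpha\notin B\cup b_0$.
\end{lem}
\begin{proof}
Put $(s',b')\le(s,b)$ if $s'\supseteq s$, $b'\supseteq b$, and $s'$ has no new digit $1$ in $\bigcup_{\alpha\in b}a_\alpha$. Consider the pairs $(s,b)\le(s_0,b_0)$ such that $b\sm b_0\sub B$ and, for each $\alpha\in b\sm b_0$, the set $s^{-1}\{1\}\cap a_\alpha$ has a maximum which lies in $C_\alpha$. They form a $\sigma$-centered poset.

If $\alpha\notin b$, we may extend $s$ by zeros followed by one digit $1$ at any sufficiently large point of $a_\alpha$. When $\alpha\in B$, we may choose this point in $C_\alpha$ and add $\alpha$ to $b$. When $\alpha\notin B\cup b_0$, this puts arbitrarily large points of $a_\alpha$ into the generic set. We may also make $s$ arbitrarily long, and for $W\in\mathcal W$ we may extend $s$ so that $E(s,b)$ misses $W$. A filter meeting these $\ka$ dense sets gives $x$.
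\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Choose $\mu\in\{\om_1,\om_2\}$ with $\mu<\ka$ and $\mu\ne\cf(\ka)$. Then, whenever $\ka$ is the union of an increasing sequence of $\mu$ sets, one of these sets has size $\ka$.

Start with a ccc extension $V_0$ satisfying $MA_\ka$, and fix the sets $a_\alpha$ there. Over $V_0$, perform a finite support ccc iteration of length $\mu$, with intermediate models $V_\xi$, such that $V_{\xi+1}$ satisfies $MA_\nu$ for $\nu=\cc^{V_\xi}$. Every real of $V_\mu$ belongs to some $V_\xi$ with $\xi<\mu$.

For $\alpha<\ka$ and $n\in a_\alpha$ let $H_{\alpha,n}=\{x:\max(x\cap a_\alpha)=n\}$, a closed set. Call $x$ \emph{rich} if it lies in $\ka$ many of these sets. This property is absolute between our models. In $V_{\xi+1}$ choose closed sets $W_{\xi,k}$ $(k<\om)$ whose union contains precisely those reals of $V_\xi$ that are not rich. We fix names for these sets in $V_0$, so that $\ang{W_{\eta,k}:\eta\le\xi,\ k<\om}\in V_{\xi+1}$.

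By Lemma \ref{code} with $B=\ka\sm b_0$, every cell contains a rich real of $V_0$. No $W_{\xi,k}$ contains such a real, so each $W_{\xi,k}$ is nowhere dense in every cell.

In $V_\mu$, let $\HH$ consist of the sets $H_{\alpha,n}$ and of $\ka$ copies of each $W_{\xi,k}$. This is a $\ka$-fold closed cover of size $\ka$. Let $c$ color its index set with two colors, and fix a name for $c$ in $V_0$. For each $\alpha$, the real $c_\alpha=\ang{c(\alpha,n):n\in a_\alpha}$ has a nice name in a proper initial segment of the iteration. By the choice of $\mu$, one segment works for $\ka$ many $\alpha$. So there are $\xi<\mu$ and a set $B_0\in V_0$ of size $\ka$ such that $\ang{c_\alpha:\alpha\in B_0}\in V_\xi$.

In $V_\xi$ choose a color $\varepsilon$, a set $B\sub B_0$ of size $\ka$, and infinite sets $C_\alpha\sub a_\alpha$, such that $c(\alpha,n)=\varepsilon$ for $\alpha\in B$ and $n\in C_\alpha$. In $V_{\xi+1}$ apply Lemma \ref{code} with $s_0=b_0=\es$ and $\mathcal W=\{W_{\eta,k}:\eta\le\xi,\ k<\om\}$. The resulting $x$ is rich, so it also avoids every $W_{\eta,k}$ with $\eta>\xi$. Hence the only members of $\HH$ that contain $x$ are sets $H_{\alpha,n}$ with $\alpha\in B$ and $n\in C_\alpha$. They all have color $\varepsilon$, so the other color class does not cover.
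\end{proof}

\section{Translates in $\R^n$}\label{s:trans}

The example of \cite[Theorem 6.1]{EMS} was built directly from translates of a compact set, and \cite[Theorem 7.1]{EMS} turns it into a cover by isometric copies of a compact convex set. We show that every example can be realized by translates, without changing its size.

\begin{thm}\label{trans}
Let $n=1$ or $n\ge3$. There is a compact set $K\sub\R^n$, which is a convex body if $n\ge3$, with the following property. If $\om\le\ka\le\lambda\le\cc$ and $2^\om$ has an indecomposable $\ka$-fold closed cover of size $\lambda$, then $\R^n$ has a simple indecomposable $\ka$-fold cover by $\lambda$ translates of $K$.
\end{thm}

The geometry is contained in the next lemma. Its use of the paraboloid follows M.~Nasz\'odi and S.~Taschuk \cite{NT}.

\begin{lem}\label{univ}
For $n=1$ and for $n\ge3$ there are a compact set $K\sub\R^n$, which is a convex body if $n\ge3$, and a homeomorphic copy $C\sub\R^n$ of $2^\om$, such that
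\begin{enumerate}[(u1)]
\item each closed $F\sub C$ equals $(K+t)\cap C$ for $\cc$ many vectors $t$;
\item each $z\notin C$ is an interior point of some translate of $K$ that misses $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a closed set $\Omega\sub2^\om\times2^\om$ such that each closed subset of $2^\om$ is the section $\Omega^y=\{x:(x,y)\in\Omega\}$ for $\cc$ many $y$. A universal closed set with a dummy parameter has this property. Put $r_k=100^{-k}$ and $\varphi(x)=\sum_{k\ge1}x(k-1)r_k$ for $x\in2^\om$.

\emph{Case I: $n=1$.} Let $C=\varphi[2^\om]$ and $K=(K_0+1)\cup L$, where
\[
K_0=\{\varphi(x)-2\varphi(y):(x,y)\in\Omega\},\qquad L=\{0\}\cup\bigcup_{k\ge1}[3r_k,4r_k].
\]
The number $\varphi(x)-2\varphi(y)$ determines $x$ and $y$, and $L+2\varphi(y)-1$ lies to the left of $C$. So $K+2\varphi(y)-1$ meets $C$ in $\varphi[\Omega^y]$. This gives (u1).

Every nonzero point of $C-C$ has absolute value in some interval $[0.9r_k,1.1r_k]$. By considering the largest scale that occurs, we see that every nonzero point of $L+C-C$ has absolute value in some $[0.8r_k,5.1r_k]$. Hence
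\begin{equation}\label{gap}
(L+C-C)\cap[6r_m,8r_m]=\es\qquad(m\ge1).
\end{equation}
Let $z\notin C$. We find an interior point $j$ of $L$ with $z-j\notin C-L$. If $z$ is not in the compact set $C-L$, any sufficiently small $j$ will do. Otherwise $z\in C-[3r_m,4r_m]$ for some $m$, and by (\ref{gap}) any $j\in(3r_m,4r_m)$ will do. Thus the open set of those $t$ for which $L+t$ misses $C$ and has $z$ in its interior is nonempty. The set $C-K_0$ is null, since its points have expansions $\sum d_kr_k$ with $d_k\in\{-1,0,1,2,3\}$. So we can choose $t$ outside $C-K_0-1$ as well. This gives (u2).

\emph{Case II: $n\ge3$.} Let $e_1,\dots,e_{n-1}$ be the standard basis of $\R^{n-1}$. For $v\in\R^{n-1}$ put $\psi(v)=(v,|v|^2)$. Let
\[
B=\{\varphi(x)e_1+\varphi(y)e_2:(x,y)\in\Omega\}\cup\{\pm e_1,\dots,\pm e_{n-1},2e_2\}.
\]
Let $K$ be the convex hull of $\psi[B]$, which is a convex body, and let $C=\{\psi(\varphi(x)e_1):x\in2^\om\}$. By strict convexity of the paraboloid, $\psi(v)\in K$ if and only if $v\in B$. Since
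\[
\psi(\varphi(x)e_1)+\psi(\varphi(y)e_2)=\psi(\varphi(x)e_1+\varphi(y)e_2),
\]
the translate $K-\psi(\varphi(y)e_2)$ meets $C$ in the copy of $\Omega^y$. This gives (u1).

The second coordinate vanishes on $C$, and on $K$ it attains its maximum and its minimum at one point each. Given $z\notin C$, move the first of these points to $z$ if $z_2\le0$, and the second if $z_2>0$. The resulting translate of $K$ misses $C$. A small further translation puts $z$ in its interior, which gives (u2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Take $K$ and $C$ from Lemma \ref{univ}, and transfer the given cover to $C$. By (u1), its members are the traces on $C$ of $\lambda$ pairwise different translates of $K$.

The property in (u2) persists when $z$ and the translate are moved slightly. By the Lindel\"of property, $\R^n\sm C$ is therefore a union of countably many open sets, each contained in $\cc$ many translates of $K$ that miss $C$. Add $\ka$ such translates for each of these open sets. We obtain a simple $\ka$-fold cover of $\R^n$ of size $\lambda$. Two disjoint subcovers of it would give two disjoint subcovers of the original cover.
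\end{proof}

Theorems \ref{main}, \ref{large} and \ref{trans} together yield the following.

\begin{cor}
Assume $V=L$, and let $\ka$ be an uncountable cardinal. In some cardinal preserving extension, $\R$ has an indecomposable $\ka$-fold cover by $\ka$ translates of one compact set, and each $\R^n$ $(n\ge3)$ has such a cover by $\ka$ translates of one convex body.
\end{cor}

On the other hand, $MA_\ka$ implies $\ka<\cov$, and then every $\ka$-fold closed cover of $\R$ of size $\ka$ splits into $\ka$ subcovers \cite[Proposition 6.9]{EMS}. So for no uncountable $\ka$ is the splitting of these covers decided by ZFC together with $\ka<\cc$.

\section{Open problems}\label{s:open}

The covers of Theorem \ref{large} are indecomposable, but we have no further control over their subcovers.

\begin{prob}
Can the subcovers of a closed cover of $\R$ of size $\om_2$ form a uniform ultrafilter on $\om_2$?
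\end{prob}

It is also natural to ask which other filters on $\om_1$ can occur.

\begin{prob}
Is it consistent that there are closed sets $F_\alpha\sub\R$ $(\alpha<\om_1)$ such that $Y\sub\om_1$ covers if and only if it contains a club?
\end{prob}

Our construction adds a new real for every subset of $\om_1$.

\begin{prob}
Does $\cc<2^{\om_1}$ imply that every $\om_1$-fold closed cover of $\R$ of size $\om_1$ has two disjoint subcovers?
\end{prob}

\end{document}
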